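# The exact mirror symmetric Gamma conjecture for weak del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(Y,D)$ be a Looijenga pair with $-K_Y$ nef and big. We prove that the oscillatory integrals of its Gross–Hacking–Keel mirror equal the quantum cohomology central charges of $Y$, with all Gromov–Witten corrections. The correspondence is an isometry from $K(Y)$ onto the full lattice of integration cycles. We also show, in any dimension, that Gamma conjecture I implies the mirror symmetric Gamma conjecture for the structure sheaf, for every positive Laurent polynomial mirror.

## 1. Introduction

### 1.1. The conjecture

Let $Y$ be a smooth projective variety of dimension $d$ that deforms to a Fano manifold. Put $c_1=c_1(Y)$ and $H=H^{\rm ev}(Y,\mathbb C)$. For $\tau\in H^2(Y,\mathbb C)$ write $q^\beta=e^{\tau\cdot\beta}$. For $a\in H$ define
$$
Z_a(\tau)=\int_Y e^{-\tau}a+\sum_{\beta\ne0}q^\beta\Big\langle \frac{e^{-\tau}a}{1+\psi}\Big\rangle_{0,1,\beta},\qquad Z_a(\tau,t)=Z_a(\tau+c_1\log t).
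$$
The function $Z_a(\tau)$ is entire. The *central charge* $Z(E;\tau,t)$ of $E\in K(Y)$ is $Z_a(\tau,t)$ for $a=\widehat\Gamma_Y\cup(2\pi i)^{\deg/2}\mathrm{ch}(E)$. For a line bundle $L$,
$$
Z(E\otimes L;\tau,t)=Z(E;\tau-2\pi i\,c_1(L),t).\tag{1.1}
$$
With $t=1/z$, this is the central charge $Z_A(E;z)$ of [FWZ] times the normalising factor $z^{d/2}$.

The mirror symmetric Gamma conjecture goes back to Hosono [Ho] and Iritani [I1]. It predicts that $Z(E;\tau,t)=\int_{\alpha(E)}e^{-tW}\Omega$ for an integral cycle $\alpha(E)$ in the mirror Landau–Ginzburg model. We call this the *exact* conjecture [FWZ, Conjecture 1.1]. Its *leading-order* form [FWZ, Conjecture 1.2] takes $\tau=\omega\log\lambda$ with $\omega$ ample and asks only that
$$
\int_{\alpha(E)}e^{-W}\Omega=\int_Y\lambda^{-\omega}\,\widehat\Gamma_Y\,(2\pi i)^{\deg/2}\mathrm{ch}(E)+O(\lambda^\epsilon)\qquad(\lambda\to0^+).\tag{1.2}
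$$

### 1.2. Previous results

Iritani proved the exact conjecture for weak Fano toric orbifolds [I1], and for ambient classes on toric complete intersections [I2]. Chow proved it for the structure sheaf of a flag variety [Ch].

For the Gross–Hacking–Keel (GHK) mirror [GHK], Fang, Wang and Zhou [FWZ] proved (1.2) for all $E$ under three restrictions:

- $Y$ is del Pezzo of degree at least $3$;
- $(Y,D)$ has a toric model;
- $\omega$ satisfies certain additional inequalities.

They expected $\alpha$ to be an isomorphism.

For Fano pairs, the exact identity for a skyscraper sheaf is the quantum period theorem of Mandel [M1] and Johnston [J]. You [Y] proved a version of the conjecture for $\mathcal O_Y$ and $\mathcal O_{\rm pt}$, using a variant of the intrinsic mirror built from root stacks.

Gamma conjectures I and II, which concern quantum cohomology alone, are known for del Pezzo surfaces [HKLY, HKLS]. Homological mirror symmetry [AKO, HK] identifies $K(Y)$ with a lattice of thimbles, but does not compute the integrals over them.

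### 1.3. Results

Let $(Y,D=D_1+\dots+D_n)$ be a Looijenga pair with $-K_Y$ nef and big. We allow $n=1$. Let $X_\tau$ be the fibre of the GHK family at $q^\beta=e^{\tau\cdot\beta}$. It carries a volume form $\Omega$ and theta functions $\vartheta_i$ attached to the $D_i$.

For each maximal chain $C_1,\dots,C_k$ of $(-2)$-components of $D$, put
$$
\kappa_1=1,\qquad \kappa_{j+1}=q^{C_j}\kappa_j,\qquad b(C_j)=\frac{e_j(\kappa_1,\dots,\kappa_{k+1})}{\kappa_1\cdots\kappa_j},
$$
where $e_j$ is the elementary symmetric polynomial. Put $b(D_i)=1$ for all other components, and set
$$
W=\sum_i b(D_i)\,\vartheta_i .
$$
For toric surfaces these are the coefficients found by Chan and Lau [CL]. The relative torus action [GHK, Theorem 5.2] identifies $(X_\tau,W)$ with $(X_{\tau'},\sum\vartheta_i)$, where $\tau'=\tau+\sum_i\log b(D_i)\,[D_i]$. This is the mirror map.

Let $\mathcal T$ be the set of $\tau$ for which the $\kappa_j$ of each chain are distinct. It contains every $\tau$ with $-\mathrm{Re}\,\tau$ ample. **If $Y$ is del Pezzo, then $W=\sum\vartheta_i$ and $\mathcal T=H^2(Y,\mathbb C)$.**

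The surface $X_\tau$ has at worst Du Val singularities. Let $\widetilde X_\tau$ be its minimal resolution, and let $\mathcal T^\circ\subset\mathcal T$ be the dense open set where $X_\tau$ is smooth. Put
$$
\mathcal H_\tau=H_2(\widetilde X_\tau,\{\mathrm{Re}\,W\gg0\};\mathbb Z).
$$
For $\Gamma\in\mathcal H_\tau$, let $\Gamma^{(\theta)}$ be its transport to homology relative to $\{\mathrm{Re}(e^{i\theta}W)\gg0\}$. The Seifert form is $[\Gamma,\Gamma')=-\Gamma^{(\pi)}\cdot\Gamma'$.

**Theorem A.** *For every such pair and every $\tau\in\mathcal T$ there is an isomorphism $\alpha_\tau:K(Y)\to\mathcal H_\tau$ such that*
$$
\int_{\alpha_\tau(E)}e^{-tW}\Omega=Z(E;\tau,t),\qquad [\alpha_\tau(E),\alpha_\tau(F))=\chi(E,F)
$$
*for all $E,F\in K(Y)$ and $t>0$. It is flat over $\mathcal T^\circ$. For real $\tau\in\mathcal T^\circ$, the classes $\alpha_\tau(\mathcal O_Y)$ and $\alpha_\tau(\mathcal O_{\rm pt})$ are the images of the positive real locus and of the compact torus under the special chart of §4.3.*

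In particular, (1.2) holds for all del Pezzo surfaces, including degrees $1$ and $2$, for every $D$ and every ample $\omega$. Its error term is exactly the Gromov–Witten series.

The analytic part of the proof works in any dimension. Write $\mathrm{CT}$ for the constant term in $x$. A *positive mirror* of $Y$ is a family of Laurent polynomials $W_\tau=\sum_{m\in\mathcal S}w_m(\tau)x^m$ such that:

1. the finite set $\mathcal S$ generates $\mathbb Z^d$ as a monoid;
2. each $w_m$ is a nonempty finite sum of positive multiples of functions $e^{\tau\cdot\beta}$, with $\beta\in H_2(Y,\mathbb Q)$;
3. $\mathrm{CT}\,e^{-tW_\tau}=Z_{\rm pt}(\tau,t)$, where ${\rm pt}\in H$ is the point class.

**Theorem B.** *Let $W_\tau$ be a positive mirror of a Fano manifold $Y$. For real $\tau$ and $t>0$ put*
$$
I(\tau,t)=\int_{\mathbb R_{>0}^d}e^{-tW_\tau}\,\frac{dx_1\cdots dx_d}{x_1\cdots x_d}.
$$

1. *There is a constant class $a\in H$ with $I=Z_a$.*
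2. *If $Y$ satisfies Property $\mathcal O$ and Gamma conjecture I of [GGI], then $I(\tau,t)=Z(\mathcal O_Y;\tau,t)$.*

Galkin and Iritani [GI] deduced cases of Gamma conjecture I from such integral formulas, by stationary phase at Galkin's conifold point [Ga]. Theorem B uses the same point to argue in the opposite direction.

## 2. From the compact torus to the positive real locus

Let $W=\sum_{m\in\mathcal S}w_mx^m$, where $w_m>0$ and $\mathcal S$ generates $\mathbb Z^d$ as a monoid. Write $x=e^u$. On $\mathbb R^d$ the function $W$ is proper and has positive definite Hessian, so it has a unique critical point $u_0$. Let $T_0=W(u_0)$, and let $\mathfrak h$ be the Hessian determinant at $u_0$.

The constant term is the average over the torus $\Theta=u_0+i\mathbb R^d/2\pi i\mathbb Z^d$. On $\Theta$ we have $\mathrm{Re}\,W\le T_0$. Equality holds only at $u_0$, since $\mathcal S$ generates $\mathbb Z^d$.

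For $g\in\mathbb C[x^{\pm1},t^{\pm1}]$, Laplace's method gives, as $t\to+\infty$,
$$
\int_{\mathbb R^d}g(x,t)e^{-tW}du\sim(2\pi/t)^{d/2}\,\mathfrak h^{-1/2}e^{-T_0t}\,\Phi_g(t),\tag{2.1}
$$
$$
\mathrm{CT}\big(g(x,-t)e^{tW}\big)\sim(2\pi t)^{-d/2}\,\mathfrak h^{-1/2}e^{T_0t}\,\Phi_g(-t).\tag{2.2}
$$
The same series $\Phi_g\in\mathbb C((t^{-1}))$ occurs in both, and $\Phi_1=1+O(t^{-1})$. Indeed,
$$
\Phi_g(t)=\exp(\Delta/2t)(ge^{-t\rho})(u_0),
$$
where $\Delta$ is the Laplacian defined by the inverse Hessian at $u_0$, and $\rho$ is the part of $W$ of order at least $3$ there. Replacing $u-u_0$ by $i(u-u_0)$ and $t$ by $-t$ preserves $\Delta/t$.

**Lemma 2.1.** *If $\mathrm{CT}(ge^{-tW})=0$ for all $t>0$, then $\int_{\mathbb R^d}ge^{-tW}du=0$ for all $t>0$.*

*Proof.* The constant term is holomorphic in $t\in\mathbb C^*$, so it also vanishes for $t<0$. By (2.2), $\Phi_g=0$.

After dividing by a power of $t$, write $g=\sum_{j\ge1}g_j(x)t^{-j}$. Then
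$$
\int_{\mathbb R^d}ge^{-tW}du=\int_{T_0}^\infty e^{-ts}v(s)\,ds,\qquad v(s)=\sum_j\int_{W\le s}g_j\,\frac{(s-W)^{j-1}}{(j-1)!}\,du .
$$
The function $v$ has polynomial growth, since each $|g_j|$ is bounded by a multiple of a power of $W$. It is real analytic on $(T_0,\infty)$, because $W$ is a proper real analytic submersion over that interval.

By the analytic Morse lemma, near $T_0$ the function $v$ is $(s-T_0)^{d/2}$ times a convergent power series in $s-T_0$. By Watson's lemma, (2.1) and $\Phi_g=0$, that series vanishes. Hence $v$ vanishes near $T_0$, and therefore everywhere. ∎

## 3. Proof of Theorem B

### 3.1. The quantum connection

We recall standard facts from [I1, §2] and [GGI, §§2–3]. Let $(\,,)$ be the Poincaré pairing, and let $\mu=(\deg-d)/2$ be the grading operator, which is skew-adjoint. There is an invertible fundamental solution $S(\tau)\in\mathrm{End}(H)$ with
$$
\partial_\xi S=-\xi\star_\tau S\quad(\xi\in H^2),\qquad Z_a(\tau)=(1,S(\tau)a).\tag{3.1}
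$$
The quantum product is polynomial in the $q^\beta$. Put $C=c_1\star_0$ and $s_a(t)=t^\mu S(c_1\log t)a$. The $s_a$ are all the solutions of
$$
s'=(\mu/t-C)s,\tag{3.2}
$$
and $Z_a(0,t)=t^{-d/2}(1,s_a(t))$.

The pairing
$$
\langle a,b\rangle:=(s_a(e^{\pi i}t),s_b(t))=(e^{\pi ic_1}e^{\pi i\mu}a,b)
$$
is independent of $t$. It satisfies
$$
\langle\widehat\Gamma,\widehat\Gamma\rangle=(2\pi)^d\chi(\mathcal O_Y)=(2\pi)^d,\qquad\langle{\rm pt},\widehat\Gamma\rangle=i^d.\tag{3.3}
$$

Property $\mathcal O$ implies that the spectral radius $T$ of $C$ is a simple eigenvalue. Gamma conjecture I says that the solutions of (3.2) for which $e^{Tt}s(t)$ grows at most polynomially as $t\to+\infty$ are exactly the multiples of $s_{\widehat\Gamma}$. Both statements hold for all del Pezzo surfaces [HKLY].

### 3.2. Part 1

Let $R$ be the integral domain generated over $\mathbb C$ by $t^{\pm1}$ and the $e^{\tau\cdot\beta}$, $\beta\in H_2(Y,\mathbb Q)$. Let $P$ be a differential operator in $(\tau,t)$ with coefficients in $R$. By (3.1) there is a unique $h_P\in H\otimes R$, depending $R$-linearly on $P$, such that
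$$
PZ_a=(h_P,S(\tau+c_1\log t)a)\quad\text{for all }a.\tag{3.4}
$$

Suppose $h_P=0$. Then $P$ kills $Z_{\rm pt}=\mathrm{CT}\,e^{-tW_\tau}$. Since $Pe^{-tW_\tau}=ge^{-tW_\tau}$ with $g\in R[x^{\pm1}]$, Lemma 2.1 applied at each real $\tau$ gives $PI=0$.

Choose $P_1=1,P_2,\dots,P_r$ so that the $h_{P_j}$ form a basis of the $\mathrm{Frac}(R)$-span of all $h_P$. By the previous paragraph, the vectors $(P_jI)_j$ and $(P_jZ_a)_j$ satisfy the same first-order linear system over $\mathrm{Frac}(R)$, in all the variables.

At a general real point this system is regular and the $h_{P_j}$ are independent. We can therefore choose $a$ so that the two vectors agree at that point. Then $I=Z_a$ nearby, and everywhere by analyticity. ∎

### 3.3. Part 2

Since $C$ is self-adjoint and $T$ is simple, there is a $T$-eigenvector $\Psi$ with $(\Psi,\Psi)=1$. Its span is an ideal for $\star_0$, and $(1,\Psi\star_0\Psi)=1$. Hence $(1,\Psi)\neq0$.

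**Lemma 3.1.** *Equation (3.2) has a solution $s_*$ with $e^{Tt}s_*(t)\to\Psi$ as $t\to\infty$ in $0\le\arg t\le\pi$. Moreover, there is $\eta>0$ such that every solution $s$ with $(s(e^{\pi i}t),s_*(t))=0$ satisfies $s(e^{\pi i}t)=O(e^{(T-\eta)t})$ as $t\to+\infty$.*

*Proof.* Put $A=T-C$. It vanishes on $\Psi$, and its eigenvalues on $\Psi^\perp$ have positive real part. The function $y=e^{Tt}s$ satisfies $y'=(A+\mu/t)y$.

A gauge transformation $1+G/t$, with $G$ constant, removes the off-diagonal blocks of $\mu/t$ for the splitting $\mathbb C\Psi\oplus\Psi^\perp$. Since $(\mu\Psi,\Psi)=0$, the equation becomes $y'=(A+\mathcal E(t))y$, where $\mathcal E=O(t^{-1})$ and the $\Psi$-row of $\mathcal E$ is $O(t^{-2})$.

Choose a small $\theta>0$ such that the eigenvalues of $e^{i\theta}A$ on $\Psi^\perp$ still have positive real part. Consider the union of the rays $t_0+e^{i\theta}\mathbb R_{\ge0}$ with $\mathrm{Im}\,t_0\ge0$ and $|t_0|\ge M$. On this region $|t|\ge M\sin\theta$. In the equation
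$$
y(t)=\Psi-\int_t^{t+e^{i\theta}\infty}e^{A(t-t')}\mathcal E(t')y(t')\,dt'
$$
the integral is $O(|t|^{-1})\sup|y|$. For large $M$, the contraction principle gives a bounded holomorphic solution, which tends to $\Psi$. This yields $s_*$.

Now put $r(t)=s(e^{\pi i}t)$, so that $r'=(C+\mu/t)r$. If $r(t)$ is orthogonal to $s_*(t)$, its $\Psi$-component is $o(|r(t)|)$. Its projection $r^\perp$ to $\Psi^\perp$ therefore satisfies
$$
(r^\perp)'=Cr^\perp+O(|r^\perp|/t).
$$
All eigenvalues of $C$ on $\Psi^\perp$ have real part less than $T$, so Gronwall's inequality gives the bound. ∎

By Gamma conjecture I, $s_*$ is proportional to $s_{\widehat\Gamma}$. Also $(s_*(e^{\pi i}t),s_*(t))=1$. By (3.3), after choosing the sign of $\Psi$, we have $s_{\widehat\Gamma}=(2\pi)^{d/2}s_*$.

Apply the second assertion of the lemma to the class ${\rm pt}-i^d(2\pi)^{-d}\widehat\Gamma$. We obtain the leading asymptotics
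$$
Z_{\widehat\Gamma}(0,t)\sim(2\pi/t)^{d/2}(1,\Psi)e^{-Tt},\qquad Z_{\rm pt}(0,e^{\pi i}t)\sim(2\pi t)^{-d/2}(1,\Psi)e^{Tt}.
$$
The second function is $\mathrm{CT}\,e^{tW_0}$. Comparison with (2.2) gives $T=T_0$ and $(1,\Psi)=\mathfrak h^{-1/2}$. Then (2.1) gives
$$
I(0,t)/Z_{\widehat\Gamma}(0,t)\longrightarrow1\qquad(t\to+\infty).\tag{3.5}
$$

By Part 1, $I=Z_a$. Write $a=c\,\widehat\Gamma+b$ with $\langle b,\widehat\Gamma\rangle=0$. Let $P$ be any iterated derivative in $\tau$, and put $f(t)=(PZ_b)(0,t)$. By (3.4), $f$ is the pairing of $s_b(t)$ with a Laurent polynomial in $t^{1/2}$. It has three properties:

- It is of exponential type on $\{\mathrm{Im}\,t\ge0,\ |t|\ge1\}$, by (3.2).
- It is $O(t^Ne^{-Tt})$ on the positive axis for some $N$, since this holds for $PI$ and $PZ_{\widehat\Gamma}$.
- It is $O(|t|^Ne^{(T-\eta)|t|})$ on the negative axis, by Lemma 3.1.

Thus $e^{(T-\eta/2)t}f(t)$ is of exponential type and decays exponentially along both boundary rays. Carlson's theorem [Ti, §5.8], applied in the variable $t+1/t$, shows that $f=0$.

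So all $\tau$-derivatives of $Z_b$ vanish at $\tau=0$, and $Z_b=0$. Hence $I=cZ_{\widehat\Gamma}$, and $c=1$ by (3.5). ∎

## 4. The GHK potential is a positive mirror

### 4.1. Results we use

Both sides of Theorem A are invariant under deformation of the pair. We may therefore assume that no $(-2)$-curve is disjoint from $D$. Contracting the $(-2)$-components of $D$ then gives a pair $(Y^\flat,D^\flat)$ with $D^\flat$ ample and Cartier. In particular $U=Y\setminus D$ is affine.

Let $B$ be the integral affine manifold of $(Y,D)$. Write $\mathrm{tr}$ for the coefficient of $\vartheta_0=1$.

**(F1)** [GHK]. The mirror algebra $\mathcal A=\bigoplus_{p\in B(\mathbb Z)}\mathbb C[\mathrm{NE}(Y)]\,\vartheta_p$ is finitely generated. It is graded by $\deg q^\beta=D\cdot\beta$ and the piecewise linear degree with $\deg\vartheta_i=1$. The construction is compatible with toric blow-ups, by pushing forward curve classes. Broken line expansions are algebra homomorphisms, and in them the volume form $\Omega$ is $d\log x_1\wedge d\log x_2$.

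**(F2)** [LZ, Theorem 1.8]. Each $X_\tau$ has at worst Du Val singularities, and the general one is smooth. Each $\widetilde X_\tau$ is the interior of a Looijenga pair deformation equivalent to $(Y,D)$. Its Euler number is therefore $e(U)=e(Y)-n$.

**(F3)** [KY], with the comparison [HKY, Proposition 4.10]. The structure constants of $\mathcal A$ lie in $\mathbb N[\mathrm{NE}(Y)]$. For $m\ge2$, fix general points $o\in U$ and $p_1,\dots,p_m\in\mathbb A^1$. Let $\mathcal M(Y,D)$ be the finite set of maps $f:\mathbb P^1\to Y$ with $f(\infty)=o$ and $f^*D=\sum p_j$. Then $\mathrm{tr}(\vartheta_{i_1}\cdots\vartheta_{i_m})$ is the sum of $q^{[f]}$ over those $f\in\mathcal M(Y,D)$ with $f(p_j)\in D_{i_j}$ for all $j$.

**(F4)** [M1, Theorem 1.12]; see also [J, Theorem 1.1]. If $Y$ is del Pezzo, then for $m\geq2$
$$
\mathrm{tr}(W^m)=m!\sum_{c_1\cdot\beta=m}\langle\psi^{m-2}{\rm pt}\rangle_{0,1,\beta}\;q^\beta.\tag{4.1}
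$$

### 4.2. The associated graded algebra

The degree filters $\mathcal O(X_\tau)$. The associated graded algebra $\mathcal A^0_\tau$ is obtained from $\mathcal A$ by setting $q^\beta=0$ if $D\cdot\beta>0$, and $q^\beta=e^{\tau\cdot\beta}$ otherwise.

The rays of the components with $D\cdot D_i>0$ cut $B$ into cones $\sigma$. There is one cone for each maximal chain $C_1,\dots,C_k$ of $(-2)$-components, where now $k=0$ is allowed. Call the adjacent components $C_0$ and $C_{k+1}$. We identify $\sigma$ with the cone spanned by $(1,0)$ and $(1,k+1)$, so that $C_j$ corresponds to $(1,j)$. The degree is the first coordinate.

In $\mathcal A^0_\tau$ all wall functions become $1$, since every $\mathbb A^1$-class has positive degree. Broken lines crossing a boundary ray of a cone $\sigma$ contribute zero. The broken line expansions therefore give an embedding
$$
\mathcal A^0_\tau\hookrightarrow\prod_\sigma\mathbb C[\sigma\cap\mathbb Z^2].
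$$
It sends $\vartheta_p$ to a nonzero multiple of the monomial with exponent $p$. If $p\neq0$ lies on a boundary ray, the image is a sum of two such monomials, one for each side of the ray.

Write $rw^j$ for the monomial with exponent $(1,j)$. The relations $\vartheta_{C_{j-1}}\vartheta_{C_{j+1}}=q^{C_j}\vartheta_{C_j}^2$ on $\sigma$ let us normalise the monomial of $C_j$ to be $\kappa_1\cdots\kappa_j\,rw^j$. Consequently
$$
W|_\sigma=r\prod_{l=1}^{k+1}(1+\kappa_lw).\tag{4.2}
$$

### 4.3. The special chart

Choose a toric blow-up $(Y',D')$ of $(Y,D)$ that has a toric model. Let $E_j$ be the exceptional curves of that model. Let $v_j\in N=\mathbb Z^2$ be the primitive generator of the ray whose boundary component meets $E_j$.

By [GHK, §3], $B$ is identified with $N_\mathbb R$, unimodularly on each cone. Broken lines of the canonical scattering diagram become broken lines of the diagram $\bar{\mathfrak D}$ generated by the lines
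$$
(\mathbb Rv_j,\ 1+y_jx^{v_j}),\qquad y_j=q^{\varphi(v_j)-E_j}.
$$
Here $\varphi$ is the piecewise linear function of the toric model. The straight line for $p$ contributes $q^{\varphi(p)}x^p$.

As in [GPS, §1.4] and [FWZ, §2.2], move the $j$-th line to $\{P:v_j\wedge P+\varepsilon_j=0\}$, with $\varepsilon_j>0$, and scatter. Every nonconstant monomial of a wall function has the form $y^ax^{m(a)}$, where $a\geq0$ and $m(a)=\sum a_jv_j$. At every point $P$ of its wall,
$$
m(a)\wedge P+\varepsilon\cdot a=0.\tag{4.3}
$$
This follows by induction on the order, because the left side is additive in $a$ and constant in the direction $m(a)$. Hence no wall meets a small neighbourhood of the origin.

Let $\iota^*\vartheta_p$ be the broken line expansion at a general point of that neighbourhood. A priori it is a formal series in the $y_j$. Its coefficients are nonnegative by [GHKK, Theorem 1.13 and Appendix C]. It has no constant term if $p\ne0$, since a broken line has nonzero velocity. Thus $\mathrm{CT}\circ\iota^*=\mathrm{tr}$.

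Let $Q\in N_\mathbb R$ be very general. The asymptotic diagram of the perturbed diagram is $\bar{\mathfrak D}$. By consistency of broken lines [CPS, §4], the expansion $\vartheta_{p,Q}$ for $\bar{\mathfrak D}$ is obtained from $\iota^*\vartheta_p$ by the wall-crossings along the ray $\mathbb R_{>0}Q$. These are algebra automorphisms preserving $d\log x_1\wedge d\log x_2$. So $\iota^*$ is an algebra homomorphism taking $\Omega$ to that form.

For the $\vartheta_i$ in degree at least $3$, the next lemma is in [FWZ]. Our proof uses the convexity of broken lines and their angular momentum, as in [GHK, M2].

**Lemma 4.1.** *Each $\iota^*\vartheta_p$ is a Laurent polynomial, whose coefficients are polynomials in the $q^\beta$.*

*Proof.* It suffices to work on $Y'$, with $p\neq 0$. Choose an ample divisor $\sum a_iD_i'$ with positive integers $a_i$. It defines a positive, homogeneous, piecewise linear function $F$ on $B\setminus\{0\}$. This function is integral and strictly convex across each boundary ray.

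Let $\gamma$ be a broken line of the canonical diagram for $p$, ending at $Q$. The slope of $F\circ\gamma$ is an integer and starts at $-F(p)$. It increases by at least $1$ whenever $\gamma$ crosses a boundary ray. All canonical walls are outgoing, so a bend adds an outward radial integral vector $v$ to the velocity. This increases the slope by $F(v)\geq1$.

While the slope stays negative, there are thus fewer than $F(p)$ crossings and bends, and each bend has $F(v)\le F(p)$. During this phase the velocity is bounded in terms of $p$ alone.

The quantity $\gamma\wedge\gamma'$ is constant along $\gamma$, because bends are radial. Evaluate it at the end of the phase of negative slope, where $F\le F(Q)$. We obtain
$$
|Q\wedge m|\le C_pF(Q)
$$
for every exponent $m$ of $\vartheta_{p,Q}$, with $C_p$ depending only on $p$.

By (4.3), every wall monomial met along $\mathbb R_{>0}Q$ has $Q\wedge m(a)>0$. These wall-crossings and their inverses therefore preserve the condition that all exponents satisfy $Q\wedge m\ge-C_pF(Q)$. So the exponents of $\iota^*\vartheta_p$ satisfy this condition for every very general $Q$. They form a finite set.

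Finally, fix an exponent $m$. By positivity, $q^{\varphi(-m)}$ times the coefficient of $x^m$ is bounded termwise by
$$
\mathrm{CT}(\iota^*\vartheta_p\cdot\iota^*\vartheta_{-m})=\mathrm{tr}(\vartheta_p\vartheta_{-m}),
$$
which is a polynomial. ∎

We obtain morphisms $\iota:(\mathbb C^*)^2\to X_\tau$ with $\iota^*\Omega=d\log x_1\wedge d\log x_2$. We call $\iota$ the *special chart*. It is étale when $X_\tau$ is smooth. We will not need it to be injective.

**Lemma 4.2.** *The exponents of $\iota^*W$ generate $N$ as a monoid.*

*Proof.* Take $\tau$ real, and let $p\in N$ have degree $m$. By (4.2), $\vartheta_p$ has positive coefficient in $W^m$. All other coefficients are nonnegative by (F3). Since $\iota^*\vartheta_p$ contains $x^p$, so does $(\iota^*W)^m$. ∎

### 4.4. The quantum period when $D$ contains $(-2)$-curves

**Proposition 4.3.** *Identity (4.1) holds whenever $-K_Y$ is nef and big.*

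*Proof.* We deform $(Y^\flat,D^\flat)$ to a del Pezzo pair and compare the counts in (F3).

*Step 1: the smoothing.* Near a node of $D^\flat$ the pair is analytically $\{\xi\eta=w^{k+1}\}\supset\{w=0\}$, where $k\geq0$ is the length of the contracted chain.

Local-to-global obstructions to deforming the pair lie in $H^2(T_{Y^\flat}(-\log D^\flat))$. This group vanishes, since its Serre dual is
$$
H^0\big(\Omega^{[1]}_{Y^\flat}(\log D^\flat)(-D^\flat)\big)\subset H^0(\Omega^{[1]}_{Y^\flat})=H^0(\Omega_Y^1)=0.
$$
So there is a deformation $(Y_s,D_s)$ over a disc with local forms
$$
\xi\eta=\prod_{l=1}^{k+1}(w-w_l),\qquad w_l=(l-1)s,\qquad D_s=\{w=0\}.
$$
For small $s\ne0$ it is a Looijenga pair with $Y_s$ del Pezzo.

For $J\subset\{1,\dots,k+1\}$, let $V_J$ be the smooth chart with coordinates $(w,\zeta,s)$, $\zeta\ne0$, mapping to the family by
$$
\xi=\zeta\prod_{l\in J}(w-w_l),\qquad\eta=\zeta^{-1}\prod_{l\notin J}(w-w_l).
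$$
At $s=0$ this is the chart of $Y$ along the open part of $C_{|J|}$.

The standard simultaneous resolution contains the charts $V_{\{1,\dots,j\}}$ and has central fibre $Y$. We use it to identify the homology and Gromov–Witten invariants of $Y_s$ and $Y$.

Let $\Lambda_l$ be the strict transform of the local divisor $\{\xi=w-w_l=0\}$. It restricts to $C_l+\dots+C_{k+1}$ on the central fibre. Thus $\Lambda_l\cdot C_j=\delta_{l,j+1}-\delta_{l,j}$ for $1\le j\le k$. For any class $\gamma$ supported on the chain it follows that
$$
q^\gamma=\prod_l\kappa_l^{\Lambda_l\cdot\gamma}.\tag{4.4}
$$

Choose $o$ very general, a sequence of nonzero $s_\nu\to0$, and general points $o_\nu\in Y_{s_\nu}$ tending to $o$. Then choose the $p_i$ very general. Write $\mathcal M_\nu=\mathcal M(Y_{s_\nu},D_{s_\nu})$.

*Step 2: deforming maps.* Let $f\in\mathcal M(Y,D)$. For each $i$ such that $f(p_i)$ lies on a $(-2)$-curve $C_j$, choose a subset $J_i$ of size $j$. Consider deformations of $f$ that meet the boundary at all the $p_i$, have prescribed value at $\infty$, and take values in $V_{J_i}$ on a small disc about each such $p_i$.

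All charts used, and their boundary divisors, are smooth over the $s$-disc. The problem is therefore governed by $f^*T_Y(-\log D)\otimes\mathcal O(-\infty)$.

The bundle $f^*T_Y(-\log D)$ has degree $0$. It is generically globally generated because $o$ is general, so it is trivial. The twisted bundle has $H^0=H^1=0$. Hence, for large $\nu$, each choice $(f,(J_i))$ deforms to a unique $f_\nu\in\mathcal M_\nu$. Distinct choices give distinct maps, since the zeros of $\xi\circ f_\nu$ near $p_i$ determine $J_i$.

The difference $[f_\nu]-[f]$ is a sum of classes $\gamma_i$, one for each disc, supported on the corresponding chain. On that disc, $f_\nu$ meets $\Lambda_l$ once if $l\in J_i$ and otherwise misses it. Likewise $f$ meets $\Lambda_l$ once if $l\le j$ and otherwise misses it. By (4.4),
$$
q^{\gamma_i}=\frac{\prod_{l\in J_i}\kappa_l}{\kappa_1\cdots\kappa_j}.
$$
The sum of these weights over all $J_i$ is $b(C_j)$.

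*Step 3: there are no other maps.* Take any sequence $f_\nu\in\mathcal M_\nu$. After passing to a subsequence, the graphs, marked at $\infty$, converge to a stable map to $\mathbb P^1\times Y^\flat$. Its domain consists of a horizontal component $\Sigma_0=\mathbb P^1$ and vertical trees.

Suppose the marked point lies on a vertical tree. Some nonconstant component of that tree passes through $o$. Since $U$ has a logarithmic volume form, it is not covered by images of $\mathbb A^1$. So this component meets the preimage of $D^\flat$ in at least two points. As the domain is a tree, one of these points lies in a connected component $\Sigma'$ of that preimage which is disjoint from $\Sigma_0$.

The local intersection number with $D^\flat$ along $\Sigma'$ is the degree of $\Sigma'$ plus the contact orders of the adjacent branches. It is positive because $D^\flat$ is ample. So $f_\nu^*D_{s_\nu}$ has points tending to $\infty$, a contradiction.

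The restriction $f$ to $\Sigma_0$ therefore satisfies $f(\infty)=o$. The divisor $\sum p_i$ equals $f^*D^\flat$ plus the attaching points of the trees, weighted by their degrees. Each tree thus has degree one and is attached at some $p_i$.

If there is a tree, then $f^*D^\flat=\sum_{i\in\mathcal I}p_i$ for a proper subset $\mathcal I$. Maps to $Y$ through $o$ are free, so those of degree $|\mathcal I|$ with $f(\infty)=o$ form a family of dimension $|\mathcal I|$. Hence $o$ and $(p_i)_{i\in\mathcal I}$ leave only finitely many possibilities for $f$. Rational curves of degree one are not free, so they lie in a countable union of curves missing $o$. For $i\notin\mathcal I$, the very general point $p_i$ cannot map into that union. So there is no tree, and $f_\nu$ converges uniformly to an element $f\in\mathcal M(Y,D)$.

Suppose $f(p_i)\in C_j$. For large $\nu$, the function $w\circ f_\nu$ is a coordinate on a fixed disc about $p_i$. By Rouché's theorem $\xi\circ f_\nu$ has $j$ zeros there. The local equation shows that they are simple and occur at $w=w_l$, for $l$ in some subset $J_i$. Thus $f_\nu$ lifts to $V_{J_i}$. The lifts converge to $f$ by the maximum principle, so $f_\nu$ is one of the maps of Step 2.

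*Step 4: the count.* For large $\nu$, (F3) and Steps 2 and 3 give
$$
\mathrm{tr}(W^m)=\sum_{f\in\mathcal M(Y,D)}q^{[f]}\prod_ib(D_i)^{[f]\cdot D_i}=\sum_{f_\nu\in\mathcal M_\nu}q^{[f_\nu]}.
$$
Now apply (F3) and (F4) to $(Y_{s_\nu},D_{s_\nu})$, and use deformation invariance of Gromov–Witten invariants. ∎

Since $\mathrm{tr}(1)=1$ and $\mathrm{tr}(W)=0$, identity (4.1) says that $\mathrm{CT}\,e^{-t\iota^*W}=Z_{\rm pt}$. With Lemmas 4.1 and 4.2, this shows that $\iota^*W$ is a positive mirror of a del Pezzo surface deformation equivalent to $Y$.

For real $\tau$, put $\Gamma_+=\iota(\mathbb R_{>0}^2)$ and $\Gamma_c=\iota(\Theta)$, with their standard orientations. Theorem B and [HKLY] give
$$
\int_{\Gamma_+}e^{-tW}\Omega=Z(\mathcal O_Y;\tau,t),\qquad\int_{\Gamma_c}e^{-tW}\Omega=Z(\mathcal O_{\rm pt};\tau,t).\tag{4.5}
$$

## 5. The lattice of cycles

### 5.1. Rank and local constancy

**Lemma 5.1.** *For $\tau\in\mathcal T^\circ$, the group $\mathcal H_\tau$ is free of rank $e(Y)$.*

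*Proof.* For any $\tau\in\mathcal T$, let $\overline X_\tau$ be $\mathrm{Proj}$ of the Rees algebra of the degree filtration, with Rees variable $h$. By §4.2, its boundary $\{h=0\}=\mathrm{Proj}\,\mathcal A^0_\tau$ is a cycle of toric curves.

By (4.2), $W$ has exactly $n$ zeros on this boundary. They are simple and lie in the open orbits. At each of them, $h$ and $W$, divided by a local generator of $\mathcal O(1)$, are local coordinates on $\overline X_\tau$.

The surface $\{W=sh\}\subset\overline X_\tau\times\mathbb A^1_s$ is proper over $\mathbb A^1$. It is the union of $X_\tau$ and $n$ disjoint sections, and the projection is a submersion along these sections. The construction works in families over $\mathcal T$.

Each fibre has the Hilbert function of $\mathcal A_\tau^0$, which is $nm$ in degree $m\ge1$. So each fibre has $\chi(\mathcal O)=0$. A smooth fibre of $W$ on $X_\tau$ therefore has Euler number $-n$.

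Now let $X_\tau$ be smooth. The critical points of $W$ are isolated. Indeed, a curve of critical points would lie in a fibre, and its closure would meet one of the sections because $X_\tau$ is affine.

By Lefschetz theory, the homology of $X_\tau$ relative to $\{\mathrm{Re}\,W\gg0\}$ is concentrated in degree $2$. It is free, of rank equal to the sum of the Milnor numbers. By (F2), this rank is $e(X_\tau)+n=e(Y)$. ∎

We consider two kinds of small families. The first is a ball in $\mathcal T^\circ$. The second is a disc in $\mathcal T$ whose centre is its only point outside $\mathcal T^\circ$. In the second case we make a finite base change and take a simultaneous minimal resolution of the Du Val singularities. The form $\Omega$ extends to it, because the resolution is crepant.

**Lemma 5.2.** *In such families the groups $\mathcal H_\tau$ are locally constant. The integrals $\int_\Gamma e^{-tW}\Omega$ over flat classes are holomorphic in the parameters.*

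*Proof.* Choose $M$ larger than the absolute values of all critical values at the central parameter. By Ehresmann's theorem, applied to the compactification with its sections, the pieces $\{|W|\le M\}$ form a locally trivial family. So do their boundary fibrations.

At the centre this piece has Euler number $e(U)$. For nearby $\tau\in\mathcal T^\circ$, both the piece and $X_\tau$ therefore have Euler number $e(U)$. A critical point outside the piece would contribute its positive Milnor number to the difference, so there is none. Hence
$$
\mathcal H_\tau=H_2(\{|W|\le M\},W^{-1}(M))
$$
is locally constant.

Represent a class by a compact chain followed by a tube of $1$-cycles $\gamma_s\subset W^{-1}(s)$, $s\ge M$. The periods $\int_{\gamma_s}\Omega/dW$ are holomorphic in $s$ and the parameters. They have moderate growth at $s=\infty$, by regularity of the Gauss–Manin connection.

This growth is locally uniform. After untwisting the monodromy, the periods are Laurent series with finite pole order at $s=\infty$ for each parameter, and that order is bounded by Baire's theorem. Hence the integrals converge locally uniformly. ∎

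### 5.2. Construction of $\alpha$

The set $\mathcal T^\circ$ is the complement of a proper analytic subset of $H^2(Y,\mathbb C)$. It is therefore connected and contains a real point $\tau_*$. The model $(X_\tau,W)$ is unchanged by translating $\tau$ by $2\pi iH^2(Y,\mathbb Z)$.

Let $\mathrm{Per}$ send $\Gamma\in\mathcal H_{\tau_*}\otimes\mathbb C$ to the function $\int_\Gamma e^{-tW}\Omega$ of $t>0$ and of $\tau$ near $\tau_*$.

Given a line bundle $L$, transport $\Gamma_+$ along a path in $\mathcal T^\circ$ from $\tau_*$ to $\tau_*-2\pi i\,c_1(L)$. This gives an integral class $\Gamma_L\in\mathcal H_{\tau_*}$. By (4.5), (1.1) and analytic continuation,
$$
\mathrm{Per}(\Gamma_L)=Z(L;\tau,t).
$$

Line bundles generate $K(Y)$ over $\mathbb Z$. Indeed, $K(Y)$ is generated by line bundles and $\mathcal O_{\rm pt}$, we have $(1-L^{-1})(1-L'^{-1})=(L\cdot L')\,\mathcal O_{\rm pt}$, and $\mathrm{Pic}(Y)$ is unimodular.

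The map $a\mapsto Z_a$ is injective. By (3.1), the derivatives of $Z_a$ of order at most two give the pairings of $S(\tau)a$ with $1$, $\xi$ and $\xi\star_\tau\xi'$, for $\xi,\xi'\in H^2$. These classes span $H$.

So the image of $\mathrm{Per}$ contains the $e(Y)$-dimensional space $\{Z_a\}$. By Lemma 5.1, $\mathrm{Per}$ is an isomorphism onto that space. Define
$$
\alpha_{\tau_*}(E)=\mathrm{Per}^{-1}\big(Z(E;\cdot,\cdot)\big).
$$
This is an injective homomorphism. Its values are integral, since $\alpha_{\tau_*}(L)=\Gamma_L$.

The $Z_a$ are entire in $\tau$, so the local system $\mathcal H$ has trivial monodromy on $\mathcal T^\circ$. Thus $\alpha$ extends flatly over $\mathcal T^\circ$ and satisfies the integral identity of Theorem A there. By (4.5) and injectivity of periods, $\alpha_\tau(\mathcal O_Y)=\Gamma_+$ and $\alpha_\tau(\mathcal O_{\rm pt})=\Gamma_c$ for real $\tau\in\mathcal T^\circ$.

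### 5.3. The pairing

Put $\mathcal B(E,F)=[\alpha_\tau(E),\alpha_\tau(F))$. This is independent of $\tau\in\mathcal T^\circ$. We determine it from three properties.

*Tensor invariance.* By (1.1), $\alpha_\tau(E\otimes L)=\alpha_{\tau-2\pi ic_1(L)}(E)$. Hence $\mathcal B$ is invariant under tensoring both arguments with $L$. Since line bundles generate $K(Y)$,
$$
\mathcal B(E,F)=\ell(E^\vee\otimes F),\qquad\text{where }\ell=\mathcal B(\mathcal O_Y,\cdot).
$$

*Serre symmetry.* Replacing $\Gamma$ by $\Gamma^{(2\pi)}$ continues its integral along $t\mapsto e^{2\pi i}t$. By (1.1), $\alpha(E)^{(2\pi)}=\alpha(E\otimes K_Y)$. Intersection of $2$-cycles is symmetric, so
$$
\Gamma^{(\pi)}\cdot\Gamma'=\Gamma^{(2\pi)}\cdot\Gamma'^{(\pi)}=\Gamma'^{(\pi)}\cdot\Gamma^{(2\pi)}.
$$
Therefore $\mathcal B(E,F)=\mathcal B(F,E\otimes K_Y)$. In particular $\ell(L)=\ell(K_Y\otimes L^{-1})$.

*Two values.* Take $\tau\in\mathcal T^\circ$ real. In $\mathbb C^2$, the oriented planes $e^{-i\phi}\mathbb R^2$ and $\mathbb R^2$ have intersection number $-1$ for $0<\phi<\pi$.

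On $\Gamma_c$ we have $\mathrm{Re}\,W\le T_0$, and on $\Gamma_+$ we have $W\ge T_0$. In both cases equality holds only at $u_0$. Since $\iota$ is étale, the two cycles meet once, transversally, with tangent planes $i\mathbb R^2$ and $\mathbb R^2$. So $[\Gamma_c,\Gamma_+)=1$. As $\mathcal O_{\rm pt}^\vee=\mathcal O_{\rm pt}$ in $K(Y)$, this gives $\ell(\mathcal O_{\rm pt})=1$.

The cycle $\Gamma_+$ is swept out by the circles $\{W=s\}$, $s>T_0$. They avoid all critical points and vanish at the nondegenerate critical point $\iota(u_0)$. So $\Gamma_+$ is homologous to a Lefschetz thimble, over a small perturbation of $[T_0,\infty)$ that avoids the other critical values.

The class $\Gamma_+^{(\pi)}$ is then a thimble over a path meeting the first path only at $T_0$. The two thimbles meet only at the critical point, with intersection number $-1$. Hence $\ell(\mathcal O_Y)=1$.

It follows that $\delta=\ell-\chi$ vanishes on $\mathcal O_Y$ and $\mathcal O_{\rm pt}$. So $\delta(E)$ is a linear function of $c_1(E)$. Serre symmetry for $\ell$ and $\chi$ gives
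$$
\delta(L)=\delta(K_Y)-\delta(L)\quad\text{for every line bundle }L.
$$
Taking $L=\mathcal O_Y$ gives $\delta(K_Y)=0$, and then $\delta=0$. Thus $\mathcal B(E,F)=\chi(E,F)$.

### 5.4. End of the proof of Theorem A

The image of $\alpha_\tau$ has finite index in the free group $\mathcal H_\tau$, on which the Seifert form is integral. The square of this index therefore divides the determinant of the Euler form on $K(Y)$. That determinant is $1$, because a rational surface has a full exceptional collection. So $\alpha_\tau$ is an isomorphism for $\tau\in\mathcal T^\circ$.

For $\tau\in\mathcal T\setminus\mathcal T^\circ$, choose a disc centred at $\tau$ as in Lemma 5.2, and transport $\alpha$ to its centre. The transported map is still an isometric isomorphism. The integral identity holds there by continuity. ∎
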